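\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\da}{\dagger}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\sT}{\mathsf T}

\title{\bf Sharp accuracy limits of quantum measurements and gates under non-commuting conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a measurement or a unitary gate can be realized by an apparatus of size $N$ when all the generators of a compact Lie group are conserved. For every finite-dimensional object, $N^2$ times the least error converges to a constant given by a Dirichlet problem on the convex body of the conserved quantities. For a spin $1/2$ under the angular momentum conservation law, we obtain the least measurement error exactly for every $N$. We also show that the least error probability of a rotation by $\theta$ with an $N$ qubit ancilla is $4j_0^2\sin^2(\theta/2)/N^2$ up to an explicit relative error $O(1/N)$, where $j_0$ is the first positive zero of the Bessel function $J_0$.
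\end{abstract}

\section{Introduction}

Wigner \cite{Wig} and Araki and Yanase \cite{AY} found that an additive conservation law obstructs the precise measurement of observables not commuting with the conserved quantity. Yanase \cite{Yan} showed that a large apparatus makes the error small. Ozawa \cite{O1,O2} derived general quantitative forms of this Wigner-Araki-Yanase (WAY) theorem and extended them to quantum gates; see \cite[Section 4]{Survey}. Consider a rotation of a spin $1/2$ by an angle $\theta\in[0,\pi]$, implemented by a rotationally invariant interaction with an ancilla of spin at most $N/2$. The limit presented in \cite{Survey}, due to Karasawa, Gea-Banacloche, and Ozawa \cite{KGO}, bounds the gate fidelity $F$ and the gate error probability $D_{CB}$ by
\begin{equation}\label{old}
D_{CB}\ge 1-F^2\ge\frac{\sin^2\min(\theta,\pi/2)}{4+4N^2}.
\end{equation}

For a single conserved quantity, the theory has since been sharpened considerably. Tajima and Nagaoka \cite{TN} and Tajima, Shiraishi, and Saito \cite{TSS} found the asymptotically optimal errors of measurements and gates for a given quantum Fisher information of the apparatus. For an apparatus of bounded capacity, Navascu\'es and Popescu \cite{NP} optimized measurements of a qubit, and Chiribella, Yang, and Renner \cite{CYR} found the order of the error for general gates. Castellano et al.\ \cite{Cas} obtained the sharp constant for the Choi infidelity of qubit gates. Applied to one transverse component of the angular momentum, their result corresponds to the error $\pi^2\sin^2(\theta/2)/N^2$.

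Less is known when several non-commuting quantities are conserved. Mo and Chiribella \cite{MC} solved the rotation problem for an ancilla carrying one irreducible spin, where the error is of order $1/N$. Hokkyo and Tajima \cite{HT} recently proved lower bounds for arbitrary symmetries, and listed optimal constants and protocols attaining them among the open problems. As far as we know, the sharp constant for an arbitrary ancilla of given size has not been determined even in the setting of \eqref{old}.

In this paper we determine that constant for every compact connected Lie group, every observable, and every gate. In the setting of \eqref{old}, we prove for $N\ge5$ that
\begin{equation}\label{new}
\frac{4j_0^2\sin^2(\theta/2)}{(N+22)^2}\le\inf D_{CB}\le
\frac{4j_0^2\sin^2(\theta/2)}{N^2-24},
\end{equation}
where $j_0=2.4048\ldots$, and that $\inf(1-F^2)$ has the same leading term. The coefficient $4j_0^2=23.13\ldots$ replaces $\pi^2$, and the leading term is between $23$ and $93$ times that of \eqref{old}, depending on $\theta$.

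Some ingredients come from earlier work. The lower bound develops Ozawa's method of commuting the noise operator with a conserved quantity, which we apply to all polynomials in the conserved quantities at once. The upper bound starts from the standard construction of invariant operations relative to a quantum reference frame \cite{KMP,BRS}; that construction needs a correction to be optimal. Related ground state problems occur in \cite{Cas} and in the estimation of group actions \cite{Hay}. The number $j_0$ and the Legendre states used below are familiar from the optimal transmission of a direction by spins \cite{Bag,PS}. Optimality in that problem does not imply \eqref{new}, since coherent control can outperform control based on estimating the direction \cite{MC}.

In Section 2, we formulate the problem and state the general limit. In Section 3, we prove it. In Section 4, we treat the angular momentum conservation law for finite $N$.

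\section{Accuracy limits under conservation laws}

\subsection{Conserved quantities and the size of the probe}

We put $\hbar=1$. Let $G$ be a compact connected Lie group, whose Lie algebra we identify with $\R^n$. A unitary representation of $G$ sends $\exp t$ to $e^{it\cdot L}$, and we call $L=(L_1,\ldots,L_n)$ its {\em generators}. The {\em object} has a finite-dimensional state space $\cH$ with a representation $T$ and generators $S$. The {\em probe}, or ancilla, has a state space $\cK$ with generators $L$. An operator is {\em invariant} if it commutes with the action of $G$. On $\cH\otimes\cK$, this means that it commutes with every $S_a+L_a$.

To fix a unit of size, choose a finite-dimensional representation $\Pi$ with generators $\ell$, and put
\[
\Omega=\{\Tr[\tau\ell]\in\R^n\mid \tau\text{ is a density operator}\}.
\]
We assume that $0$ lies in the interior $\Omega^\circ$ of this compact convex set. This is automatic if $G$ is semisimple and $\Pi$ is locally faithful. For one non-scalar conserved quantity it amounts to a choice of the origin.

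A representation has {\em size $N$} if its generators are bounded and $\langle\xi,L\xi\rangle\in N\Omega$ for every unit vector $\xi$. Size $N$ implies size $N+1$. Size is preserved by subrepresentations and direct sums, and is additive under tensor products. In particular, $\Pi^{\otimes N}$ has size $N$, and degrees of freedom on which $G$ acts trivially cost nothing. We can therefore purify the initial state of the probe and take it to be a unit vector $\xi$. We write $\iota_\xi\psi=\psi\otimes\xi$. If $G=SU(2)$ and $\Pi$ is the spin $1/2$, then $\Omega$ is the ball of radius $1/2$, and size $N$ means that every spin in the probe is at most $N/2$.

\subsection{Errors of measurements and gates}

We consider two problems in parallel.

(M) {\em Measurement of an observable $A$.} A measuring process $(\cK,\xi,U,M)$ is admissible if the unitary $U$ and the meter $M$ are invariant; the latter is Yanase's condition. With $M'=U^\da(1\otimes M)U$, the error in a state $\rho$ is Ozawa's mean square noise
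\[
\delta(\rho)=\epsilon(A,\rho)^2=\Tr[\rho\,\iota_\xi^\da(M'-A)^2\iota_\xi].
\]
We take $M$ bounded, since an unbounded meter with finite error is approximated by its truncations.

Only the invariant self-adjoint operator $M'$ enters the error. Conversely, for finite-dimensional $\cK$, every such operator $\sum_{k=0}^{r-1}x_kP_k$ can be realized. To see this, adjoin a pointer $\C^r$ with trivial $G$-action in the state $|0\rangle$. Take $U=\sum_kP_k\otimes\Sigma^k$, with $\Sigma$ the cyclic shift, and $M=\sum_kx_k|k\rangle\langle k|$.

(G) {\em Implementation of a gate $V$.} An implementation $(\cK,\xi,U)$ is admissible if the unitary $U$ is invariant. It defines the operation $\cE(\rho)=\Tr_\cK[U\iota_\xi\rho\iota_\xi^\da U^\da]$. If $K_i$ are Kraus operators of $\mathrm{ad}V^\da\circ\cE$, the error in $\rho$ is the entanglement infidelity
\[
\delta(\rho)=1-\sum_i|\Tr[\rho K_i]|^2 .
\]
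Its maximum over pure states is the gate infidelity $1-F^2$ of \eqref{old}. Its value at the maximally mixed state is the Choi infidelity. Every $\delta(\rho)$ is at most the completely bounded distance $D_{CB}=\frac12\|\cE-\mathrm{ad}V\|_\diamond$.

Fix a compact set $\cT$ of test states that contains either an invertible state or all pure states. In both problems put
\[
\delta_N=\inf\max_{\rho\in\cT}\delta(\rho),
\]
where the infimum is over all admissible processes of size $N$.

Define self-adjoint operators $\De_a$ and quadratic forms $q_\rho$ on $\cL(\cH)$ by
\[
\begin{array}{lll}
\text{(M)}&\De_a=i[A,S_a],&q_\rho(K)=\Tr[\rho K^\da K],\\[2pt]
\text{(G)}&\De_a=V^\da S_aV-S_a,&q_\rho(K)=\Tr[\rho K^\da K]-|\Tr[\rho K]|^2 .
\end{array}
\]
We identify maps $\cH\to\cH\otimes\cK$ with elements of $\cL(\cH)\otimes\cK$, and set $q_\rho(\sum_iK_i\otimes v_i)=\sum_iq_\rho(K_i)$ for orthonormal $v_i$. Then
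\[
\delta(\rho)=q_\rho((M'-A)\iota_\xi)\ \text{ in (M)},\qquad
\delta(\rho)=q_\rho(V^\da U\iota_\xi)\ \text{ in (G)}.
\]
In (G), adding a term $1\otimes v$ does not change $q_\rho$. In both problems, a direct sum of processes with probe state $\bigoplus_i\sqrt{w_i}\,\xi_i$ has the error $\sum_iw_i\delta_i(\rho)$. Hence the error functions attainable at size $N$ form a convex set.

\subsection{The sharp limit}

For a probability measure $\nu$ on $\cT$ and a self-adjoint operator $X$, let
\begin{equation}\label{Q}
\bar q_\nu(X)=\min_{H=H^\da}\int q_\rho(X+iH)\,d\nu(\rho),\qquad
Q_\nu(t)=\bar q_\nu(t\cdot\De).
\end{equation}
These are nonnegative quadratic forms, and the minimizer $H$ can be chosen linear in $X$. For a nonnegative quadratic form $Q$ on $\R^n$, let
\[
\lambda(Q)=\inf\Bigl\{\int Q(\nabla f)\,dx\Bigm| f\in C_c^\infty(\Omega^\circ;\R),\ \int f^2dx=1\Bigr\}.
\]
This is the bottom of the Dirichlet spectrum of $-Q(\nabla)$ on $\Omega$.

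\begin{theorem}[Sharp accuracy limit]\label{main}
In each of the problems {\rm (M)} and {\rm (G)},
\[
\lim_{N\to\infty}N^2\delta_N=\max_\nu\lambda(Q_\nu),
\]
where $\nu$ ranges over the probability measures on $\cT$.
\end{theorem}

For one conserved quantity the limit has a closed form in every dimension.

\begin{corollary}[One conserved quantity]
Let $n=1$, let $\Omega$ have length $w$, and let $\cT$ contain all pure states. Then $\lim N^2\delta_N$ equals $\pi^2\|[A,S]\|^2/w^2$ in {\rm (M)}. It equals $\pi^2r^2/w^2$ in {\rm (G)}, where $2r$ is the difference between the largest and smallest eigenvalues of $V^\da SV-S$.
\end{corollary}

\begin{proof}
Here $\lambda(Q)=\pi^2Q(1)/w^2$. The choice $H=0$ gives $Q_\nu(1)\le\|\De\|^2$ in (M) and $Q_\nu(1)\le r^2$ in (G). In (M), equality holds for the point mass at an eigenvector of $\De$ whose eigenvalue has the largest modulus.

In (G), let $\psi_\pm$ be the normalized sum and difference of eigenvectors for the two extreme eigenvalues, and let $\nu$ be uniform on them. For $K=\De+iH$ we have
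\[
\int q_\rho(K)\,d\nu\ge\tfrac12\sum_\pm|\langle\psi_\mp,K\psi_\pm\rangle|^2\ge|\langle\psi_-,\De\psi_+\rangle|^2=r^2 .\qedhere
\]
\end{proof}

Taking instead $\cT=\{1/2\}$ for a qubit recovers the constant of \cite{Cas}.

\section{Proof of the sharp limit}

\subsection{The lower bound}

Choose admissible processes of size $N$, along a subsequence, for which $N^2\max_\cT\delta$ tends to $\Lambda=\liminf N^2\delta_N$. We may assume $\Lambda<\infty$.

In (M), put $E_N=-iN(M'-A)\iota_{\xi_N}$ and $\eta_N=\xi_N$. In (G), write
\[
W_N:=V^\da U\iota_{\xi_N}=\iota_{\eta_N}+N^{-1}E_N,
\]
where the $\cL(\cH)$-components of $E_N$ are traceless. In both cases $q_\rho(E_N)=N^2\delta(\rho)$. By the assumption on $\cT$, some average of the $q_\rho$ is positive definite on $\cL(\cH)$ in (M), and on the traceless operators in (G). Hence $(E_N)$ is bounded.

Pass to the Hilbert space ultraproduct of the probe spaces along a free ultrafilter on the subsequence. Let $\xi,\eta,E$ be the elements defined by $\xi_N,\eta_N,E_N$. The sequences $L_a/N$ define bounded self-adjoint operators $x_a$. They commute, because $[L_a,L_b]$ is a fixed linear combination of the $L_c$ and so is $O(N)$. Their joint spectrum lies in $\Omega$, because $t\cdot L/N\le\max_{y\in\Omega}t\cdot y$ for all $t$.

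For a real polynomial $h$, let $h[\,\cdot\,]$ denote its fully symmetrized evaluation on operators. The operator $B_N=h[(S+L)/N]$ commutes with $U$ and $M'$. In operator norm,
\begin{equation}\label{expand}
B_N=1\otimes h[L/N]+\frac1N\sum_aS_a\otimes(\partial_ah)[L/N]+O(N^{-2}).
\end{equation}
Let $\mu$ be the joint distribution of $x$ in $\xi$. We claim that $\mu$ is also the distribution of $x$ in $\eta$, and that
\begin{equation}\label{cons}
\iota_\eta^\da h(x)E+E^\da h(x)\iota_\eta=-\sum_a\De_a\int\partial_ah\,d\mu .
\end{equation}

In (M), the relation $[B_N,M']=0$ gives
\[
\iota_{\xi_N}^\da B_NE_N+E_N^\da B_N\iota_{\xi_N}=iN\iota_{\xi_N}^\da[B_N,A]\iota_{\xi_N},
\]
and \eqref{cons} follows from \eqref{expand}.

In (G), the conservation law gives
\[
\iota_{\xi_N}^\da B_N\iota_{\xi_N}=W_N^\da V^\da B_NVW_N .
\]
Insert \eqref{expand}. At order zero we obtain $\langle\xi,h(x)\xi\rangle=\langle\eta,h(x)\eta\rangle$, so the distributions agree. Next take traceless parts, which removes the scalar terms, and multiply by $N$. Since $\De_a$ and the components of $E$ are traceless, the limit is \eqref{cons}.

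Identify the closed span of the vectors $h(x)\eta$ with $L^2(\mu)$. Let $K\in L^2(\mu;\cL(\cH))$ be the orthogonal projection of $E$ to this subspace, and put $X=(K+K^\da)/2$. Then $\int q_\rho(K)\,d\mu\le q_\rho(E)\le\Lambda$ for $\rho\in\cT$. Thus, for any $\nu$,
\begin{equation}\label{weak}
\int\bar q_\nu(X)\,d\mu\le\Lambda,\qquad
2\int hX\,d\mu=-\sum_a\De_a\int\partial_ah\,d\mu .
\end{equation}
The second relation extends from polynomials to smooth $h$ by $C^1$ approximation.

Let $\alpha>0$, and let $\varphi$ be a smooth probability density with compact support in $\alpha\Omega^\circ$. Put $p=\varphi*\mu$. By \eqref{weak}, $\De\cdot\nabla p=2\varphi*(X\mu)$. The Schwarz inequality then gives
\[
Q_\nu(\nabla p)\le4p\,\varphi*(\bar q_\nu(X)\mu).
\]
For $\gamma>0$, the smooth function $f=\sqrt{p+\gamma}-\sqrt\gamma$ has compact support in $(1+\alpha)\Omega^\circ$. It satisfies
\[
\int Q_\nu(\nabla f)\,dx=\int\frac{Q_\nu(\nabla p)}{4(p+\gamma)}\,dx\le\Lambda,
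\]
and $\int f^2dx\to1$ as $\gamma\to0$. Rescaling gives $\lambda(Q_\nu)\le(1+\alpha)^2\Lambda$. Letting $\alpha\to0$, we conclude that
\begin{equation}\label{lower}
\liminf_N N^2\delta_N\ge\sup_\nu\lambda(Q_\nu).
\end{equation}

\subsection{Probe states on the group}

Let $G$ act on $L^2(G)$ by left translation. Normalize the Haar measure to have density $1$ at the identity in exponential coordinates. Let $\cF_k$ be the sum of the isotypic components of size $k$. It is finite-dimensional, since the Casimir operator is bounded on it, and it is invariant under translations on both sides. Moreover, $\cF_k\cF_l\subseteq\cF_{k+l}$. Every matrix element of a finite-dimensional representation belongs to some $\cF_k$, because $0\in\Omega^\circ$.

The right generators
\[
\tilde L_a\phi(g)=i\frac d{d\tau}\phi(g\exp \tau e_a)\Big|_{\tau=0}
\]
are invariant. On $\cF_N$ they are self-adjoint and have norm $O(N)$.

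The subgroup $Z=\{g\mid\Pi(g)\text{ is a scalar}\}$ is finite, since $\Omega$ has interior points. By the Peter-Weyl theorem, some linear combination of matrix elements equals $1$ at $1_G$ and vanishes on the rest of $Z$. Let $\omega$ be its square. Fix $k_0$ such that $\cF_{k_0}$ contains $\omega$ and all matrix elements of $T$ and of its conjugate.

For $x\in\Omega^\circ$, the function $\beta\mapsto\log\Tr e^{\beta\cdot\ell}-\beta\cdot x$ is coercive and has a positive definite Hessian. Its minimizer gives an invertible Gibbs state $\tau_x$, smooth in $x$, with $\Tr[\tau_x\ell]=x$. Put $\phi_x(g)=\Tr[\tau_x\Pi(g)^\da]$, so that $\phi_x\in\cF_1$. For $f\in C_c^\infty(\Omega^\circ)$ define
\begin{equation}\label{Xi}
(\Xi_Nf)(g)=\Bigl(\frac N{2\pi}\Bigr)^{n/2}\omega(g)\int f(x)\,\phi_x(g)^{N-3k_0}\,dx .
\end{equation}
Then $\Xi_Nf\in\cF_{N-2k_0}$. We extend $\Xi_N$ linearly to $\cL(\cH)$-valued functions. Define a unitary $\sT$ on $\cH\otimes L^2(G)$ by $(\sT\Psi)(g)=T(g)\Psi(g)$. The symbol $\simeq$ will mean that the difference of the two sides tends to $0$ in norm.

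\begin{lemma}\label{states}
Let $f,f'\in C_c^\infty(\Omega^\circ)$, and let $Y$ be an $\cL(\cH)$-valued function of the same class. Then

{\rm (i)} $\langle\Xi_Nf,\Xi_Nf'\rangle\to\langle f,f'\rangle_{L^2}$;

{\rm (ii)} $N(\sT^{\pm1}-1)\Xi_NY\simeq\pm\Xi_N(\sum_aS_a\partial_aY)$;

{\rm (iii)} $N^{-1}\tilde L_a\Xi_Nf\simeq\Xi_N(x_af)$.
\end{lemma}

\begin{proof}
For a smooth $b$ with compact support in $\Omega^\circ\times G$, and for every $r$, we first show that
\begin{equation}\label{decay}
\Bigl|\int b(x,g)\phi_x(g)^k\,dx\Bigr|\le C_r\bigl(1+k\operatorname{dist}(g,Z)\bigr)^{-r}.
\end{equation}
Since $\tau_x$ is invertible, $|\phi_x(g)|<1$ for $g\notin Z$. Hence the integral is exponentially small outside any neighborhood of $Z$.

For $g=z\exp t$ with $z\in Z$ and $t$ small, $\phi_x(g)$ is a constant phase times $e^{\Theta(x,t)}$. Here $\operatorname{Re}\Theta\le0$, and $\Theta+it\cdot x$ is $O(|t|^2)$ together with its $x$-derivatives. The operator $(k\,t\cdot\nabla_x\Theta)^{-1}t\cdot\nabla_x$ fixes $e^{k\Theta}$. Its coefficients and their $x$-derivatives are $O(1/(k|t|))$. Integrating by parts $r$ times proves \eqref{decay}.

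Near each $z\in Z\setminus\{1_G\}$ we have $\omega=O(|t|^2)$. By \eqref{decay}, the part of $\Xi_Nf$ outside a fixed neighborhood of $1_G$ therefore has norm $O(N^{-2})$. Near $1_G$, put $g=\exp(u/N)$. Then
\[
N^{-n/2}(\Xi_Nf)(\exp(u/N))\to\hat f(u)=(2\pi)^{-n/2}\int f(x)e^{-iu\cdot x}dx
\]
pointwise, and \eqref{decay} supplies a rapidly decreasing majorant. Dominated convergence and the Plancherel theorem give (i).

Statement (ii) follows in the same way from $N(T(\exp(u/N))^{\pm1}-1)\to\pm iu\cdot S$ and $iu_a\hat f=\widehat{\partial_af}$.

For (iii), differentiate \eqref{Xi}. The derivative of $\omega$ contributes $O(1/N)$ in norm. The other term has the form \eqref{Xi} with one factor $\phi_x(g)$ replaced by $(1-3k_0/N)\Tr[\tau_x\ell_a\Pi(g)^\da]$. At $g=\exp(u/N)$ this factor tends to $x_a$, and \eqref{decay} applies again.
\end{proof}

\subsection{Attainability}

Let $f\in C_c^\infty(\Omega^\circ)$ be real and normalized, and let $H(x)$ be a polynomial with self-adjoint coefficients in $\cL(\cH)$. Put $H_N=H[\tilde L/N]$. These operators are uniformly bounded on $\cH\otimes\cF_N$, and Lemma \ref{states}(iii) gives
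\begin{equation}\label{HN}
H_N\Xi_NY\simeq\Xi_N(HY),\qquad N(e^{iH_N/N}-1)\Xi_NY\simeq i\,\Xi_N(HY).
\end{equation}

Take $\cK=\cF_N$ and $\xi=\Xi_Nf/\|\Xi_Nf\|$. The unitary $\sT$ intertwines left translation on the second factor alone with the joint action of $G$. By the choice of $k_0$, the invariant subspace $\mathcal D=\sT(\cH\otimes\cF_{N-k_0})$ satisfies
\[
\cH\otimes\xi\subseteq\mathcal D\subseteq\cH\otimes\cK .
\]
On $\mathcal D$ define the invariant operators
\begin{equation}\label{construct}
M'=\sT(A-H_N/N)\sT^\da,\qquad U=\sT\,Ve^{iH_N/N}\,\sT^\da .
\end{equation}
Extend them by $0$ and by $1$, respectively, on the orthogonal complement of $\mathcal D$. They define admissible processes of size $N$. The case $H=0$ is the standard construction of \cite{KMP,BRS}.

Write $V^\da U=(V^\da\sT V)e^{iH_N/N}\sT^\da$ on $\mathcal D$, and expand the difference from $1$ as a telescoping sum. Do the same for $\sT A\sT^\da-A$. Lemma \ref{states}(ii) and \eqref{HN} then show that both $N(V^\da U-1)\iota_\xi$ and $-iN(M'-A)\iota_\xi$ are
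\[
\simeq\ \Xi_N(\De\cdot\nabla f+iHf),
\]
with the respective operators $\De$. By Lemma \ref{states}(i), $N^2\delta(\rho)$ converges uniformly in $\rho$ to
\begin{equation}\label{limitfn}
v_{f,H}(\rho)=\int q_\rho(\De\cdot\nabla f+iHf)\,dx .
\end{equation}

Let $\mathcal C\subseteq C(\cT)$ be the convex hull of these functions, and put $\Lambda'=\inf_{v\in\mathcal C}\max_\cT v$. Taking direct sums of processes gives $\limsup N^2\delta_N\le\Lambda'$. Separate $\mathcal C$ from the open convex set $\{v\mid\max v<\Lambda'\}$. The Hahn-Banach and Riesz theorems yield a probability measure $\nu$ such that $\int v_{f,H}\,d\nu\ge\Lambda'$ for all $f$ and $H$.

For fixed $f$, the functions $Hf$ are $L^2$-dense among the self-adjoint-valued functions vanishing on $\{f=0\}$. Also, $\nabla f=0$ almost everywhere on that set. Hence $Hf$ can approximate the minimizer in \eqref{Q} for $X=\De\cdot\nabla f$, and we obtain $\int Q_\nu(\nabla f)\,dx\ge\Lambda'$. Thus $\lambda(Q_\nu)\ge\Lambda'\ge\limsup N^2\delta_N$. Together with \eqref{lower}, this proves Theorem \ref{main}.\qed

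\section{The angular momentum conservation law}

From now on, $G=SU(2)$ and $\Omega$ is the ball of radius $1/2$. We shall use
\begin{equation}\label{ball}
\lambda(t_x^2+t_y^2)=4j_0^2 .
\end{equation}
Indeed, $4j_0^2$ is the first Dirichlet eigenvalue of the disc of radius $1/2$, and every horizontal section of $\Omega$ lies in such a disc. Product functions supported in thin cylinders near the equatorial plane approach this value.

\subsection{The optimal measurement of a spin component}

Let the object be a spin $1/2$, so that $S=\vec\si/2$. Let $m\in\{0,\frac12,1,\ldots,\frac N2\}$, and let $j$ run over $m,m+1,\ldots$. Consider sequences $p_j\ge0$ with $\sum_j(2j+1)p_j=1$ and $p_j=0$ for $j>N/2$. Define
\begin{equation}\label{kappa}
I_m(p)=\sum_{j>m}\frac{j^2-m^2}{j}\,\frac{(p_{j-1}-p_j)^2}{p_{j-1}+p_j},\qquad
\kappa_N=\min_{m,p}I_m(p),
\end{equation}
with $0/0=0$. For example, $\kappa_0=1$, $\kappa_1=2/3$, and $\kappa_2=2\sqrt3-3$.

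\begin{theorem}[Exact WAY limit for a spin]\label{spinM}
Every admissible measuring process of size $N$ satisfies $\epsilon(S_z,\rho)^2\ge\kappa_N/4$ in the maximally mixed state. Some admissible process of size $N$ satisfies $\epsilon(S_z,\rho)^2=\kappa_N/4$ in every state. Moreover,
\begin{equation}\label{kbounds}
\max\Bigl\{\frac4{N^2+2N+4},\ \frac{4j_0^2}{(N+22)^2}\Bigr\}\le\kappa_N\le\frac{4j_0^2}{(N+2)^2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of the first two assertions]
We rescale and measure $\si_z$. For a bounded invariant self-adjoint $M'$, the error in the maximally mixed state is
\begin{equation}\label{avg}
\tfrac12\sum_\pm\|(M'\mp1)|\pm\rangle\otimes\xi\|^2=\langle\xi,\tfrac12\Tr_\cH[(M'-\si_z)^2]\xi\rangle .
\end{equation}
The operator on the right commutes with $L_z$, so for the lower bound we may assume $L_z\xi=m\xi$. Rotating $\xi$ by $\pi$ about the $x$-axis and replacing $M'$ by $-M'$ interchanges the two summands on the left. Hence we may assume $m\ge0$.

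Write $\xi=\sum_j\sqrt{(2j+1)p_j}\,|j,m\rangle$. Each isotypic component of $\xi$ is a weight vector and generates one irreducible subspace. Compressing $M'$ to the tensor product of $\cH$ with the sum of these subspaces does not increase \eqref{avg}.

In the sector of total spin $j-\frac12$, the compressed operator is given by a matrix
$M_j=\left(\begin{smallmatrix}a&b\\ \bar b&a'\end{smallmatrix}\right)$ on the multiplicity space, whose coordinates correspond to the probe spins $j-1$ and $j$. If one of these spins is absent, we pad the matrix with zeros. Put $p=p_{j-1}$ and $p'=p_j$. By the Clebsch-Gordan formula, $|\pm\rangle\otimes\xi$ has the coordinates
\[
v_\pm=\bigl(\sqrt{(j\pm m)p},\ \mp\sqrt{(j\mp m)p'}\bigr).
\]
The contribution $\frac12\sum_\pm\|(M_j\mp1)v_\pm\|^2$ of this sector equals
\[
j(p+p')(1+|b|^2)+p(ja^2-2ma)+p'(ja'^2+2ma')+4\sqrt{(j^2-m^2)pp'}\,\operatorname{Re}b .
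\]
Completing the squares, we find that its minimum is
\[
\frac{j^2-m^2}{j}\Bigl(p+p'-\frac{4pp'}{p+p'}\Bigr),
\]
which is the $j$th term of \eqref{kappa}. The minimum vanishes for $j=m$. This proves that \eqref{avg} is at least $\kappa_N$.

The minimizing $b$ vanishes when $pp'=0$. Hence the minimizing matrices for an optimal pair $(m,p)$ define an invariant $M'$ on a probe of size $N$ for which \eqref{avg} equals $\kappa_N$. The operator $\iota_\xi^\da(M'-\si_z)^2\iota_\xi$ commutes with $\si_z$. The rotation and change of sign described above interchange its two eigenvalues. The equally weighted direct sum of the two processes therefore has the error $\kappa_N$ in every state.
\end{proof}

\subsection{Estimates of the optimal error}

We now prove \eqref{kbounds}.

{\em Upper bound.} Let $\cK_k\subset L^2(S^2)$ be spanned by the spherical harmonics of degree at most $k$, and let $\vec r=(x,y,z)$ denote the point of the sphere. Let $\zeta_k$ be the largest zero of the Legendre polynomial $P_{k+1}$. Let $\xi_k\in\cK_k$ be the normalization of $P_{k+1}(z)/(z-\zeta_k)$. Orthogonality of $P_{k+1}$ to polynomials of lower degree gives the first relation in
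\begin{equation}\label{leg}
\langle\xi_k,z\xi_k\rangle=\zeta_k,\qquad 1-\zeta_k^2\le\frac{j_0^2}{(k+3/2)^2}.
\end{equation}
The second follows from the classical estimate $\arccos\zeta_k<j_0/(k+3/2)$ \cite[Section 6.3]{Sze}.

Take $k=\lfloor N/2\rfloor$, and let $M'$ be the compression of $\zeta_k\,\vec r\cdot\vec\si$ to $\cH\otimes\cK_k$. In the state $\xi_k$, the error \eqref{avg} is at most the mean of $|\zeta_k\vec r-\vec e_z|^2$, which is $1-\zeta_k^2$. This gives the upper bound.

{\em Lower bounds.} Put $J=N/2$ and $d_j=j^2-m^2$. For any real numbers $g_j$, the $j$th term of \eqref{kappa} is at least
\[
2d_jg_j(p_{j-1}-p_j)-jd_jg_j^2(p_{j-1}+p_j).
\]
Summing and using $d_m=0$, we obtain $I_m(p)\ge\sum_jp_jC_j$, where
\begin{equation}\label{Cj}
C_j=2(d_{j+1}g_{j+1}-d_jg_j)-jd_jg_j^2-(j+1)d_{j+1}g_{j+1}^2 .
\end{equation}
Thus $I_m(p)\ge\kappa$ whenever $C_j\ge(2j+1)\kappa$ for all $m\le j\le J$.

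For constant $g_j=g$ we have $C_j=(2j+1)[2g-g^2(j^2+j+1-m^2)]$. The choice $g=1/(J^2+J+1)$ proves the first lower bound. For $N\le11$ this implies the second, since $(N+22)/(N+2)>j_0$.

Let $N\ge12$ and $R=J+11$, so that $R^2-(J+1)^2\ge14R$. Write
\[
P(y)=J_0(j_0\sqrt y)=\prod_{k\ge1}(1-y/\gamma_k),\qquad 1=\gamma_1<\gamma_2<\cdots .
\]
For $0\le y<1$, put $u=1-y$ and
\[
\Phi_0(y)=-\frac{2P'(y)}{P(y)}=\sum_k\frac2{\gamma_k-y}=\frac2u+\Psi(y).
\]
Bessel's equation $4(yP')'=-j_0^2P$ gives
\begin{equation}\label{ric}
2(y\Phi_0)'-y\Phi_0^2=j_0^2 .
\end{equation}
Comparing the coefficients of $1/u$ at $y=1$ in \eqref{ric} gives $\Psi(1)=1$. Since $\Psi$ is increasing, $u\Phi_0\le2+u$. Also, the Taylor coefficients of $\Phi_0$ at $0$ are positive and at most $\Phi_0(0)=j_0^2/2<3$.

Define
\[
\beta=\frac{98}{R^2},\qquad\Phi=\Phi_0+\frac\beta{u^3},\qquad\Gamma=y\Phi^2,\qquad g_j=\frac{\Phi(d_j/R^2)}{R^2}.
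\]
For $m\le t\le J+1$, put $y(t)=(t^2-m^2)/R^2$. In this range $u\ge14/R$, so $\varepsilon:=\beta/u^2\le1/2$.

The function $h(t)=2t\,\Gamma(y(t))$ has second derivative
\[
h''=2t\,(6\Gamma'/R^2+4t^2\Gamma''/R^4)\ge0 .
\]
The remainder formula for the trapezoidal rule gives $\frac12(h(j)+h(j+1))\le\int_j^{j+1}(h+\frac18h'')\,dt$. Since $t\le R$, it follows from \eqref{Cj} that
\begin{equation}\label{trap}
R^2C_j\ge\int_j^{j+1}2t\Bigl[2(y\Phi)'-\Gamma-\frac1{R^2}\Bigl(\frac34\Gamma'+\frac12\Gamma''\Bigr)\Bigr]dt .
\end{equation}

We estimate the two parts of the bracket. By \eqref{ric}, $u\Phi_0\le2+u$, and $yu\le1/4$,
\begin{align*}
2(y\Phi)'-\Gamma-j_0^2&=\frac{2\beta}{u^4}(u+3y-yu\Phi_0)-\frac{y\beta^2}{u^6}\\
&\ge\frac\beta{u^4}\bigl(2(1-yu)-\varepsilon\bigr)\ge\frac{98}{R^2u^4}.
\end{align*}
Next, the Taylor coefficients of $\Gamma$ are dominated by those of
\[
(3/u+\beta/u^3)^2=9u^{-2}+6\beta u^{-4}+\beta^2u^{-6}.
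\]
The extra factor $y$ in $\Gamma$ is harmless because the latter coefficients are increasing. Differentiating and using $u\le1$, we get
\[
\frac34\Gamma'+\frac12\Gamma''\le\frac{40.5+78\varepsilon+25.5\varepsilon^2}{u^4}<\frac{86}{u^4}.
\]
Hence the bracket in \eqref{trap} is at least $j_0^2$, and $C_j\ge(2j+1)j_0^2/R^2$. This completes the proof of Theorem \ref{spinM}.\qed

\subsection{The optimal implementation of a qubit gate}

Up to a phase and a choice of axes, any qubit gate is $V=c+is\si_z$ with $c=\cos(\theta/2)$, $s=\sin(\theta/2)$, and $0\le\theta\le\pi$.

\begin{theorem}[Sharp accuracy limit for qubit gates]\label{spinG}\mbox{}

{\rm (i)} Every admissible implementation of size $N$ satisfies
\[
D_{CB}\ge s^2\kappa_N,\qquad 1-F^2\ge\tfrac23s^2\kappa_N .
\]

{\rm (ii)} For $N\ge5$, there is an admissible implementation whose ancilla consists of exactly $N$ spins $1/2$ and which satisfies $D_{CB}\le4j_0^2s^2/(N^2-24)$.

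{\rm (iii)} Both $N^2\inf D_{CB}$ and $N^2\inf(1-F^2)$ tend to $4j_0^2s^2$. This holds whether the infima are over all ancillas of size $N$ or over the ancilla of $N$ spins $1/2$.
\end{theorem}

\begin{proof}
We may assume $s>0$.

(i) We convert an implementation into a measurement of the same size. Write
\[
U=1\otimes U_0+iY,\qquad Y=\sum_a\si_a\otimes U_a .
\]
Both terms are invariant, since $U_0=\frac12\Tr_\cH U$. Write $(cU_0+sU_z)\xi=\phi\eta$ with $\phi\ge0$ and $\|\eta\|=1$. Then the Choi infidelity is $1-\phi^2$.

For the norm $\|E\|_2^2=\frac12\Tr E^\da E$, expanding the squares gives
\[
\|\phi U\iota_\xi-V\iota_\eta\|_2^2=\|\phi U^\da\iota_\eta-V^\da\iota_\xi\|_2^2=1-\phi^2 .
\]
Keeping only the traceless components, we obtain
\[
\|\phi Y\iota_\xi-s\si_z\iota_\eta\|_2^2\le1-\phi^2,\qquad
\|\phi Y^\da\iota_\eta-s\si_z\iota_\xi\|_2^2\le1-\phi^2 .
\]
On the probe $\cK\oplus\cK$ in the state $(\xi\oplus\eta)/\sqrt2$, consider the invariant self-adjoint operator
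\[
M'=\frac\phi s\begin{pmatrix}0&Y^\da\\Y&0\end{pmatrix}.
\]
Its error \eqref{avg} is at most $(1-\phi^2)/s^2$. By the proof of Theorem \ref{spinM}, that error is at least $\kappa_N$. Hence $D_{CB}\ge1-\phi^2\ge s^2\kappa_N$.

For the second inequality, write $V^\da U\iota_\xi=1\otimes w_0+\sum_a\si_a\otimes w_a$. The mean of $\delta$ over the two eigenstates of $\si_z$ is $\|w_x\|^2+\|w_y\|^2$, and similarly for the other axes. The mean over all six eigenstates is therefore $\frac23(1-\phi^2)$.

(ii) Let $k=\lfloor N/2\rfloor$. The space of $2k$ spins $1/2$ contains a copy of $\cK_k$. If $N$ is odd, we leave the last spin idle. For $\theta'\in[0,\pi]$, put $c'=\cos(\theta'/2)$ and $s'=\sin(\theta'/2)$.

The invariant unitary $c'+is'\,\vec r\cdot\vec\si$ on $\cH\otimes L^2(S^2)$ preserves the subspace of total spin at most $k-\frac12$. This subspace lies between $\cH\otimes\cK_{k-1}$ and $\cH\otimes\cK_k$. Let $U$ be this unitary on that subspace and the identity on its complement. Take $\xi=\xi_{k-1}$, and write $\zeta=\zeta_{k-1}>0$.

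Then $\cE$ is the mixture of the gates $c'+is'\,\vec r\cdot\vec\si$ with the axially symmetric density $|\xi(\vec r)|^2$. Its process matrix in the basis $1,i\si_z,i\si_x,i\si_y$ is real and block diagonal, with first block
\[
\chi=\begin{pmatrix}c'^2&c's'\zeta\\c's'\zeta&s'^2\langle\xi,z^2\xi\rangle\end{pmatrix}.
\]
The largest eigenvalue $\chi_1$ of $\chi$ is simple. Its nonnegative unit eigenvector moves continuously from $(1,0)$ to $(0,1)$ as $\theta'$ goes from $0$ to $\pi$. Choose $\theta'$ so that this eigenvector is $(c,s)$. Diagonalizing the process matrix then expresses $\cE$ as a mixture of unitary operations in which $\mathrm{ad}V$ has weight $\chi_1$. Hence $D_{CB}\le1-\chi_1$.

Since $\langle\xi,z^2\xi\rangle\ge\zeta^2$, we have $\chi_1\ge c'^2+s'^2\zeta^2$. The first row of the eigenvalue equation now gives $c's\ge s'\zeta c$. Squaring yields $s^2\ge s'^2(s^2+\zeta^2c^2)\ge s'^2\zeta^2$. By \eqref{leg}, $1-\zeta^2\le4j_0^2/N^2$, and therefore
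\[
D_{CB}\le s'^2(1-\zeta^2)\le s^2\,\frac{1-\zeta^2}{\zeta^2}\le\frac{4j_0^2s^2}{N^2-4j_0^2}\le\frac{4j_0^2s^2}{N^2-24}.
\]

(iii) Because $1-F^2\le D_{CB}$, part (ii) gives all the upper bounds. It remains to bound $1-F^2$ from below. Apply Theorem \ref{main} with $\cT$ the set of pure states and $\nu$ uniform on $|\pm\rangle$. The operator $t\cdot\De$ is off-diagonal, and its square is $s^2(t_x^2+t_y^2)$. For $K=t\cdot\De+iH$,
\[
\int q_\rho(K)\,d\nu=\tfrac12(|K_{+-}|^2+|K_{-+}|^2)\ge s^2(t_x^2+t_y^2).
\]
The assertion follows from \eqref{ball}.
\end{proof}

Parts (i) and (ii), together with \eqref{kbounds}, prove \eqref{new}. The bound on $1-F^2$ in (i) is stronger than \eqref{old} for every $N\ge2$ and $\theta>0$, because $8/(3(N^2+2N+4))>1/(1+N^2)$. For $1-F^2$ the sharp constant is established only in the limit (iii); the factor $2/3$ remains at finite $N$.

As an illustration, suppose that a NOT gate is required to have $D_{CB}\le10^{-5}$. Inequality \eqref{old} demands an ancilla of at least $159$ qubits. By \eqref{new}, at least $1499$ qubits are necessary, and $1521$ qubits suffice.

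\subsection{Beyond spin $1/2$}

For qubit gates, $H=0$ already gives the optimal leading term. This is not so for general problems. Consider the measurement of $S_z$ for a spin $1$, with $\cT$ the set of all states.

In (M), the form $Q_\nu$ depends only on the barycenter $\rho$ of $\nu$. Let $p_i$ be the eigenvalues of $\rho$. Minimizing \eqref{Q} entry by entry in an eigenbasis of $\rho$ gives
\[
Q_\rho(t)=\sum_{i,k}\frac{2p_ip_k}{p_i+p_k}\,|(t\cdot\De)_{ik}|^2 .
\]
The function $\rho\mapsto\lambda(Q_\rho)$ is an infimum of linear functions. It is invariant under rotations about the $z$-axis and under the rotation by $\pi$ about the $x$-axis. Its maximum is therefore attained at some $\rho=\mathrm{diag}(a,b,a)$ with $2a+b=1$. For this state,
\[
Q_\rho(t)=\frac{4ab}{a+b}(t_x^2+t_y^2).
\]
Since the minimum of $1/a+1/b$ is $(1+\sqrt2)^2$, Theorem \ref{main} and \eqref{ball} give
\[
\lim_{N\to\infty}N^2\inf\max_\rho\epsilon(S_z,\rho)^2=16(3-2\sqrt2)\,j_0^2\approx2.75\,j_0^2 .
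\]
By contrast, every limit \eqref{limitfn} with $H=0$ takes the value $\int(|\partial_xf|^2+|\partial_yf|^2)\,dx\ge4j_0^2$ in the state $S_z=0$. Thus the correction in \eqref{construct}, which depends on the conserved quantities held by the probe, lowers the leading error by about $31\%$ and is needed to reach the limit.

\end{document}
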